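# A short proof of the modularity of arithmetic theta series on unitary Shimura curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Shi and Yang proved that the generating series of arithmetic special divisors on the compactified Krämer model of a unitary Shimura curve is modular of weight 2, for both Bruinier's and Kudla's Green functions. We give a much shorter proof. Like theirs, it starts from the known theorem in higher rank. It needs no boundary charts, no deformation theory of 1-motives, no local model computation and no Siegel–Weil formula.

## 1. Introduction

Bruinier, Howard, Kudla, Rapoport and Yang [BHKRY] proved that the arithmetic special divisors on a unitary Shimura variety of signature $(n-1,1)$, with Bruinier's Green functions, form a modular generating series when $n\ge 3$. They left $n=2$ open. Ehlen and Sankaran [ES] proved that passing from Bruinier's Green functions to Kudla's changes the series by a modular form.

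He, Shi and Yang [HSY, Theorem 1.1] settled the case $n=2$ using these two results. To my knowledge theirs is the only proof. Qiu's related theorem [Q] concerns compact Shimura varieties, with different integral models and different arithmetic extensions of the divisors.

The strategy of [HSY] is the embedding trick (compare [Bo1, HM, Li]). One adds a positive definite lattice $\Lambda$, pulls back the modular series from the larger Shimura variety, and divides by the theta series $\theta_\Lambda$. We keep this strategy and the same two inputs. **What is new is the proof, which removes four large parts of their argument.**

1. *The boundary* ([HSY, §§2.4–2.7, 4, 5.2]). They extend the embedding, the moduli problem of the special divisors and its deformation theory to the toroidal compactifications. We pull back only on the open models. This suffices because an arithmetic divisor class is determined by its restriction to the interior (Lemma 1).

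2. *The changes of Green function* ([HSY, §§7.3–7.5]). Their pullback formula fails for Bruinier's Green functions. They therefore pass to Kudla's and back, and then change normalization using Borcherds products and a theorem of Engel–Greer–Tayou. We observe that the error disappears on pairing with a weakly holomorphic form. This treats Bruinier's series directly, in both normalizations at once.

3. *The constant term* ([HSY, §3]). They identify it by studying local models at the ramified primes. We do not need to know the constant term in higher rank: comparing $\Lambda$ with $\Lambda\oplus\Lambda$ forces the right answer.

4. *The zeros of $\theta_\Lambda$* ([HSY, §§7.1–7.2]). They use the Siegel–Weil formula and a non-vanishing result for Eisenstein series. We use explicit lattices whose theta series are finite power sums (Lemma 5).

The remaining geometric step is the adjunction argument of Bruinier–Howard–Yang [BHY] and Howard [Ho2], which [HSY] also use. We prove it in §3. No result of [HSY] is used.

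## 2. Definitions and statement

Let $k=\mathbb Q(\sqrt{-D})\subset\mathbb C$ have odd discriminant $-D$ and quadratic character $\chi$. Write $\tau=u+iv$ and $q^x=e^{2\pi ix\tau}$. Scalar forms of weight $w$ have level $\Gamma_0(D)$ and character $\chi^w$, and $M_w$ is the space of holomorphic ones. The constant term of a $q$-series $F$ is $[F]_0$. For a hermitian form we put $Q(x)=(x,x)$.

### 2.1. The integral model

Fix self-dual hermitian $\mathcal O_k$-lattices $\mathfrak a_0$ and $\mathfrak a$ of signatures $(1,0)$ and $(n-1,1)$, with $n\ge2$. The Krämer model $\mathcal S$ is the $\mathcal O_k$-stack of triples $(A_0,A,\mathcal F)$ such that:

- $A_0$ and $A$ are principally polarized abelian schemes of dimensions $1$ and $n$, with $\mathcal O_k$-actions on which the Rosati involution is conjugation.
- $\mathcal F\subset\operatorname{Lie}A$ is an $\mathcal O_k$-stable subbundle of rank $n-1$. The ring $\mathcal O_k$ acts on $\operatorname{Lie}A_0$ and $\mathcal F$ through the structure map, and on $\operatorname{Lie}A/\mathcal F$ through its conjugate.
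- At geometric points of characteristic $\ne\ell$, the module $\operatorname{Hom}_{\mathcal O_k}(T_\ell A_0,T_\ell A)$ is isometric to $\operatorname{Hom}_{\mathcal O_k}(\mathfrak a_0,\mathfrak a)\otimes\mathbb Z_\ell$.

The following foundational facts are in [BHKRY, §§2–3]. The stack $\mathcal S$ is regular and flat, with reduced fibres. Its toroidal compactification $\mathcal S^*$ is regular, and the boundary is a possibly empty divisor, smooth over $\mathcal O_k$.

The module $\operatorname{Hom}_{\mathcal O_k}(A_0,A)$ carries a positive definite hermitian form. For $m>0$, the stack $\mathcal Z(m)$ classifies triples together with an element $x$ of this module satisfying $Q(x)=m$. The map $\mathcal Z(m)\to\mathcal S$ is finite and unramified. Étale locally on $\mathcal S$ it is a disjoint union of effective Cartier divisors, which we call *branches*. Their sum is a divisor on $\mathcal S$, also written $\mathcal Z(m)$. Put $\mathcal Z(m)=0$ for $m\le0$.

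### 2.2. Howard's line bundle

We recall the construction of [Ho2, §3]. Write $\mathcal O_k=\mathbb Z[\pi]$, and in $\mathcal O_k\otimes\mathcal O_{\mathcal S}$ put
$$\epsilon=\pi\otimes1-1\otimes\bar\pi,\qquad \bar\epsilon=\bar\pi\otimes1-1\otimes\bar\pi .$$
The de Rham homology $H(A)$ is locally free of rank $n$ over $\mathcal O_k\otimes\mathcal O_{\mathcal S}$. Hence $\epsilon H(A)=\ker\bar\epsilon$ is a subbundle of rank $n$.

The polarization pairs $\operatorname{Fil}A$ perfectly with $\operatorname{Lie}A=H(A)/\operatorname{Fil}A$, and it makes $\epsilon$ and $\bar\epsilon$ adjoint. Let $\mathcal F^\perp\subset\operatorname{Fil}A$ be the line annihilating $\mathcal F$. From $\bar\epsilon\mathcal F=0$ and $\epsilon\operatorname{Lie}A\subset\mathcal F$ we get $\epsilon\operatorname{Fil}A\subset\mathcal F^\perp\subset\epsilon H(A)$. So
$$\mathcal L_A=\ker\big(\epsilon:\operatorname{Lie}A\twoheadrightarrow\epsilon H(A)/\mathcal F^\perp\big)$$
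is a line subbundle of $\operatorname{Lie}A$. Define $\Omega^{-1}=\operatorname{Hom}(\operatorname{Fil}A_0,\mathcal L_A)$.

Let $\xi:H(A_0)\to H(A)$ be any $\mathcal O_k$-linear bundle map. Since $\epsilon$ kills $\operatorname{Fil}A_0$, the induced map $\operatorname{Fil}A_0\to\operatorname{Lie}A$ lands in $\mathcal L_A$. Thus $\xi$ gives a section $s_\xi$ of $\Omega^{-1}$. Its zero scheme is the locus where $\xi$ respects the Hodge filtrations.

On a component of $\mathcal S(\mathbb C)$ put $L=\operatorname{Hom}_{\mathcal O_k}(H_1(A_0,\mathbb Z),H_1(A,\mathbb Z))$, a self-dual lattice of signature $(n-1,1)$. The component is a quotient of the ball $\mathcal D$ of negative lines $z\subset L_{\mathbb R}$. Put $R(x,z)=-Q(x_z)\ge0$, where $x_z$ is the projection of $x$ to $z$.

Each $x\in L$ gives a horizontal map $H(A_0)\to H(A)$ over $\mathcal D$, hence a section $s_x$. On $\mathcal D$ the bundle $\Omega$ is the tautological bundle, and $s_x$ is the linear form $(\cdot,x)$; see [BHY, §6]. The branches of $\mathcal Z(m)$ are the divisors $x^\perp=\operatorname{div}s_x$ with $Q(x)=m$. We metrize $\Omega$ by
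$$\|s_x(z)\|^2=4\pi e^{\gamma}R(x,z),\tag{1}$$
where $\gamma$ is Euler's constant, and write $\widehat\Omega$ for the result.

### 2.3. Arithmetic Chow groups

The group $\widehat{\mathrm{CH}}^1_{\mathbb C}(\mathcal S^*)$ consists of pairs $(\mathcal Z,G)$, modulo the $\mathbb C$-span of the principal pairs $(\operatorname{div}f,-\log|f|^2)$. Here $\mathcal Z$ is a divisor with complex coefficients, and $G$ is a Green function for $\mathcal Z$, with error terms of log-log growth allowed along the boundary [Ho1, §3.1].

Define $\widehat{\mathrm{CH}}^1_{\mathbb C}(\mathcal S)$ in the same way, with no condition at the boundary. The following observation appears, for hermitian line bundles, in [Ho3, Proposition 5.2.1].

**Lemma 1.** *Restriction $\widehat{\mathrm{CH}}^1_{\mathbb C}(\mathcal S^*)\to\widehat{\mathrm{CH}}^1_{\mathbb C}(\mathcal S)$ is injective.*

*Proof.* The stacks $\mathcal S$ and $\mathcal S^*$ have the same rational functions. So a class in the kernel is represented by a pair $(\mathcal B,0)$ with $\mathcal B$ supported on the boundary. Each boundary component is flat over $\mathcal O_k$, so it has a complex point. Let $t$ be its local equation there and $b$ its multiplicity in $\mathcal B$. Since $0$ is a Green function for $\mathcal B$, the function $b\log|t|^2$ has log-log growth. Hence $b=0$. ∎

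From now on we denote a class on $\mathcal S^*$ by its restriction to $\mathcal S$. The boundary multiplicities are dictated by the Green function, and we never need their values.

### 2.4. Green functions

For $t>0$ let $\beta(t)=\int_1^\infty e^{-ty}\,dy/y$. Then
$$\beta(t)+\log t+\gamma\to0\qquad(t\to0^+).\tag{2}$$
Kudla's Green function is
$$G_K(m,v)=\sum_{0\ne x\in L,\ Q(x)=m}\beta\big(4\pi vR(x,z)\big).$$

Bruinier's Green functions come from the Siegel theta function
$$\vartheta(\tau,z)=v\sum_{x\in L}q^{Q(x)}e^{-4\pi vR(x,z)},$$
which has weight $n-2$. For $f$ of weight $2-n$ put
$$\Phi(f,z)=\operatorname{CT}_{s=0}\ \lim_{T\to\infty}\int_{\mathfrak F_T}\operatorname{Tr}(f\vartheta)\,v^{-s}\,\frac{du\,dv}{v^2}.$$
Here $\operatorname{Tr}$ is the trace from $\Gamma_0(D)$ to $\mathrm{SL}_2(\mathbb Z)$, and $\mathfrak F_T$ is the standard fundamental domain cut off at height $T$. The symbol $\operatorname{CT}$ means the constant Laurent coefficient of the continuation in $s$.

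Equivalently, $\Phi(f)$ is the regularized theta lift of the vector-valued form
$$\tilde f=\sum_{\sigma\in\Gamma_0(D)\backslash\mathrm{SL}_2(\mathbb Z)}(f|\sigma)\,\rho_L(\sigma)^{-1}\phi_0 .$$
Here $\rho_L$ is the Weil representation on $\mathbb C[L'/L]$, with $L'=L/\sqrt{-D}$, and $\phi_0$ is the basis vector of the zero coset.

For $w\le0$, consider harmonic Maass forms $f$ of weight $w$ that are bounded at all cusps other than $\infty$, and that differ at $\infty$ from a finite sum $\sum_{m\ge0}c_f(-m)q^{-m}$ by an exponentially small term. The numbers $c_f(-m)$ with $m>0$ can be prescribed freely. They determine $f$ if $w<0$, and they determine it up to an additive constant if $w=0$ ([BF, §3], [BHKRY, §7]).

For $m>0$ let $f_m=q^{-m}+O(1)$ be such a form. If $w<0$, put $f_0=0$. If $w=0$, choose one of the two normalizations
$$\nu(f)=c_f(0)\qquad\text{or}\qquad\nu(f)=\text{the constant term of }\operatorname{Tr}f .$$
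Require $\nu(f_m)=0$ for $m>0$, and let $f_0$ be the constant with $\nu(f_0)=1$. The first normalization is that of [HSY, §7.5]. The second will turn out to be that of Ehlen and Sankaran.

Let $T_w$ be the space of weakly holomorphic forms of weight $w$ that *vanish* at every cusp other than $\infty$. Then
$$g=\sum_{m\ge0}c_g(-m)f_m\qquad\text{for all }g\in T_w.\tag{3}$$
Indeed, both sides have the same pole. If $w=0$, then $\nu$ also takes the value $c_g(0)$ on both sides, in either normalization.

### 2.5. The theorem

For $n=2$ define
$$\widehat\Theta_B=\widehat\Omega^{-1}+\sum_{m\ge0}\big(\mathcal Z(m),\Phi(f_m)\big)q^m,$$
$$\widehat\Theta_K=\widehat\Omega^{-1}+(0,-\log v)+\sum_{m\in\mathbb Z}\big(\mathcal Z(m),G_K(m,v)\big)q^m .$$
The coefficients are classes on $\mathcal S^*$, the "total" arithmetic special divisors, by [Ho1, §3.7], [BHY, §§4, 6] and [ES, §4]. Remark 6 compares conventions for the constant term.

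**Theorem.** *Let $n=2$.*

1. *For either normalization, $\widehat\Theta_B\in M_2\otimes\widehat{\mathrm{CH}}^1_{\mathbb C}(\mathcal S^*)$.*
2. *$\widehat\Theta_K$ is a non-holomorphic modular form of weight $2$, level $\Gamma_0(D)$ and trivial character, with values in $\widehat{\mathrm{CH}}^1_{\mathbb C}(\mathcal S^*)$.*

As in [HSY], part 2 is meant in the sense of [ES, §4]. Coefficient by coefficient, the series is a finite sum $\sum h_i(\tau)\widehat{\mathcal Z}_i$ plus a term $(0,h(\tau,z))$, where the $h_i$ and $h(\cdot,z)$ are smooth modular forms satisfying the regularity conditions given there. We use only that such series form a vector space containing $M_2\otimes\widehat{\mathrm{CH}}^1_{\mathbb C}(\mathcal S^*)$.

We quote three results.

**(I) Higher rank** [BHKRY, Theorem B]. If $n\ge3$, there is a class $C\in\widehat{\mathrm{CH}}^1_{\mathbb Q}(\mathcal S^*)$ such that every $\mathbb Q$-linear map $\widehat{\mathrm{CH}}^1_{\mathbb Q}(\mathcal S^*)\to\mathbb C$ sends $C+\sum_{m>0}(\mathcal Z(m),\Phi(f_m))q^m$ into $M_n$.

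**(II) Change of Green function** [ES, Lemma 2.4 and Theorem 1.4]. Let $n=2$. For $m\ge0$ there is a unique harmonic Maass form $F_m=q^{-m}\phi_0+O(1)$ of weight $0$ for $\rho_L$ such that $\ell(F_m)$ has constant term $\delta_{m,0}\,\ell(\phi_0)$ for every $\mathrm{SL}_2(\mathbb Z)$-invariant linear form $\ell$. Define $\widehat\Theta_{ES}$ like $\widehat\Theta_B$, using the lifts of the $F_m$. Then $\widehat\Theta_K-\widehat\Theta_{ES}$ is modular of weight $2$ for $\Gamma_0(D)$.

This is the $\phi_0$-component of their theorem, for the splitting $\eta$ whose image consists of the invariant linear forms.

**(III) Serre duality.** Let $w\le 0$. A series $F\in\mathbb C[[q]]$ lies in $M_{2-w}$ if and only if $[gF]_0=0$ for all $g\in T_w$.

Indeed, [Bo2, Theorem 3.1], applied to the representation induced from $\chi^w$, says that the principal parts $\sum_{m\ge0}c_g(-m)q^{-m}$ of the forms $g\in T_w$ make up the annihilator of $M_{2-w}$ in $\mathbb C[q^{-1}]$. The finite-dimensional space $M_{2-w}$ equals its double annihilator.

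## 3. Pullback on the open model

The first two lemmas hold for all $n\ge2$ and $m>0$. They follow [BHY, §7] and [Ho2, §4], and [Bo1, §6] and [BHY, §4], respectively.

**Lemma 2.** *For each branch $Z$ of $\mathcal Z(m)$ there is a canonical isomorphism $\mathcal O(Z)|_Z\cong\Omega^{-1}|_Z$. On a complex branch $x^\perp\subset\mathcal D$, it is the restriction of the isomorphism $\mathcal O(x^\perp)\to\Omega^{-1}$ sending $1$ to $s_x$.*

*Proof.* Let $I$ be the ideal of $Z$ in an étale chart, and let $\widetilde Z$ be the subscheme defined by $I^2$. By Grothendieck–Messing theory [Me, MM], the universal homomorphism $x:A_0\to A$ over $Z$ induces a canonical $\mathcal O_k$-linear map $\xi:H(A_0)\to H(A)$ over $\widetilde Z$. Moreover, $x$ lifts to a closed subscheme between $Z$ and $\widetilde Z$ exactly when $\xi$ respects the Hodge filtrations there.

Since $Z$ is a branch of the moduli space of such homomorphisms, $x$ lifts to no subscheme larger than $Z$. So the zero scheme of $s_\xi$ on $\widetilde Z$ is $Z$. In other words, $s_\xi$ generates the line bundle $(I/I^2)\otimes\Omega^{-1}$ on $Z$. This gives the isomorphism.

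Over $\mathbb C$ the map $\xi$ is the horizontal extension of $x$, so $s_\xi\equiv s_x \pmod{I^2}$. ∎

**Lemma 3.** *Put $\beta(0)=0$. Then $\Phi(f_m,z)$ is defined at every $z\in\mathcal D$, and*
$$\Phi(f_m,z)-\sum_{x\in L,\ Q(x)=m}\beta\big(4\pi R(x,z)\big)$$
*is continuous on all of $\mathcal D$. On a compact set, the sum converges uniformly once finitely many terms are removed.*

*Proof.* The form $Q(x)+2R(x,z)$ is positive definite, locally uniformly in $z$. This gives the last assertion and justifies the termwise integration below.

For $\sigma\in\mathrm{SL}_2(\mathbb Z)$, the function $\vartheta|\sigma$ is a linear combination of the analogous sums over the cosets of $L$ in $L'$. So it is a constant times $v$, plus an exponentially small term. Hence, for some constants $c$ and $\kappa>0$,
$$\operatorname{Tr}(f_m\vartheta)=q^{-m}\vartheta+cv+O(e^{-\kappa v})\qquad(v\ge1),$$
locally uniformly in $z$.

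The region $v\le1$ and the error term contribute continuous functions to $\Phi$. The term $cv$ contributes $\operatorname{CT}_{s=0}(c/s)=0$. After integration over $u$, the first term contributes
$$\sum_{Q(x)=m}\operatorname{CT}_{s=0}\int_1^\infty e^{-4\pi vR(x,z)}v^{-s-1}\,dv .$$
Each summand equals $\beta(4\pi R(x,z))$, including when $R(x,z)=0$. ∎

Now let $n=2$. Let $\Lambda=\mathcal O_k\otimes P$, where $P$ is a positive definite unimodular $\mathbb Z$-lattice of rank $d\ge1$. All our lattices $\Lambda$ will be of this form. Such a $\Lambda$ is a self-dual hermitian lattice, so
$$\theta_\Lambda=\sum_{\lambda\in\Lambda}q^{Q(\lambda)}=\sum_{m\ge0}r(m)q^m\in M_d .$$

We mark with $\diamond$ the objects attached to $\mathfrak a^\diamond=\mathfrak a\oplus(\mathfrak a_0\otimes P)$, which has rank $d+2\ge3$. In particular $f_m^\diamond$ has weight $-d$. Let $B=A_0^d$, principally polarized by a Gram matrix of $P$. Then $\operatorname{Hom}_{\mathcal O_k}(A_0,B)=\Lambda$ over any connected base. We get a morphism
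$$\varphi:\mathcal S\to\mathcal S^\diamond,\qquad(A_0,A,\mathcal F)\mapsto(A_0,\,A\times B,\,\mathcal F\oplus\operatorname{Lie}B).$$
Over $\mathbb C$ it lifts to the inclusion $\mathcal D\subset\mathcal D^\diamond$ given by $L\subset L\oplus\Lambda$.

The line subbundle $\mathcal L_{A\times B}$ contains the line subbundle $\mathcal L_A$, so the two are equal. This identifies $\varphi^*\Omega^\diamond$ with $\Omega$ and $s_{(x,0)}$ with $s_x$. Hence $\varphi^*\widehat\Omega^\diamond=\widehat\Omega$.

Restricting to $\mathcal S^\diamond$ and pulling back hermitian line bundles defines a $\mathbb Q$-linear map
$$\varphi^*:\widehat{\mathrm{CH}}^1_{\mathbb Q}(\mathcal S^{\diamond,*})\to\widehat{\mathrm{CH}}^1_{\mathbb C}(\mathcal S).$$

**Proposition 4.** *For $m>0$, put $\widehat{\mathcal Z}^\diamond(m)=(\mathcal Z^\diamond(m),\Phi^\diamond(f_m^\diamond))$ and $E=\sum_{j=1}^m r(m-j)\mathcal Z(j)$. Then*
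$$\varphi^*\widehat{\mathcal Z}^\diamond(m)=r(m)\,\widehat\Omega^{-1}+\big(E,\ \Phi(\theta_\Lambda f_m^\diamond)\big).$$

*Proof.* An $\mathcal O_k$-homomorphism $A_0\to A\times B$ is a pair $(x,\lambda)$, and its norm is $Q(x)+Q(\lambda)$. Since $Q(x)>0$ unless $x=0$,
$$\mathcal Z^\diamond(m)\times_{\mathcal S^\diamond}\mathcal S=\coprod_{Q(\lambda)<m}\mathcal Z\big(m-Q(\lambda)\big)\ \sqcup\coprod_{Q(\lambda)=m}\mathcal S .$$

Étale locally, $\mathcal O(\mathcal Z^\diamond(m))$ is the tensor product of the bundles $\mathcal O(Z)$ over the branches $Z$. A branch with $x\ne0$ pulls back to a Cartier divisor, and these divisors add up to $E$. Each of the $r(m)$ branches with $x=0$ contains the image of $\varphi$, and for these Lemma 2 gives $\varphi^*\mathcal O(Z)\cong\Omega^{-1}$. These identifications involve no choices, so they glue to an isomorphism
$$\varphi^*\mathcal O(\mathcal Z^\diamond(m))\otimes\Omega^{\otimes r(m)}\cong\mathcal O(E).$$

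It remains to compute the norm of the section $1$ of $\mathcal O(E)$ at a point $z_0\in\mathcal D$ outside $E$. By the second part of Lemma 2, this section is the restriction to $\mathcal D$ of the holomorphic section $1\otimes\bigotimes_{Q(\lambda)=m}s_{(0,\lambda)}^{-1}$ on $\mathcal D^\diamond$. By (1), the value of $-\log\|1\|^2$ at $z_0$ is therefore
$$\lim_{z\to z_0}\Big(\Phi^\diamond(f_m^\diamond,z)+\sum_{Q(\lambda)=m}\log\big(4\pi e^\gamma R(\lambda,z)\big)\Big),\tag{4}$$
where $z\in\mathcal D^\diamond$ stays off $\mathcal Z^\diamond(m)$.

Since $z_0\notin E$, the vectors of norm $m$ in $L\oplus\Lambda$ orthogonal to $z_0$ are exactly these $(0,\lambda)$. By Lemma 3 and (2), the limit is $\Phi^\diamond(f_m^\diamond,z_0)$. Finally, $\vartheta^\diamond(\tau,z_0)=\theta_\Lambda(\tau)\vartheta(\tau,z_0)$, so this value is $\Phi(\theta_\Lambda f_m^\diamond,z_0)$. ∎

## 4. The theta series have no common zero

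This lemma plays the role of [Li, Lemma 3.2] and its analogue in [HSY, §7.2].

**Lemma 5.** *At each point of the upper half-plane, and at each cusp, some $\theta_\Lambda$ is nonzero.*

*Proof.* Let $N,j\ge1$ and $d=jN^2$. Put
$$P_0=\Big\{y\in\mathbb Z^d:\ \sum y_i\equiv0 \bmod N\Big\},\qquad e=\big(\tfrac1N,\dots,\tfrac1N\big),\qquad P=P_0+\mathbb Ze .$$
The lattice $P$ is integral, because $e\cdot e=j$ and $e\cdot P_0\subset\mathbb Z$. It is unimodular, because $[P:P_0]=N=[\mathbb Z^d:P_0]$.

Let $a$ run over fixed representatives of $\mathcal O_k/N\mathcal O_k$, and $\psi$ over the additive characters of this group. Each vector of $\Lambda=\mathcal O_k\otimes P$ is uniquely $ae+y$, with $y\in\mathcal O_k^d$ and $\sum y_i\in N\mathcal O_k$. Detecting this congruence with characters gives
$$\theta_\Lambda=\frac1{N^2}\sum_{a,\psi}\big(t_{a,\psi}^{\,N^2}\big)^j,\qquad t_{a,\psi}=\sum_{y\in\mathcal O_k}\psi(y)\,q^{|y+a/N|^2}.$$

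Fix $\tau$. The average of $t_{0,\psi}(\tau)$ over $\psi$ is $\sum_{y\in N\mathcal O_k}q^{|y|^2}$, which tends to $1$ as $N\to\infty$. So we can fix $N$ such that the finitely many numbers $t_{a,\psi}(\tau)^{N^2}$ are not all zero. By Newton's identities, one of their power sums is nonzero. Thus $\theta_\Lambda(\tau)\ne0$ for some $j$.

For the cusps take $\Lambda=\mathcal O_k$. Since $D$ is odd and squarefree, the cusps are represented by $1/c$ with $c\mid D$, and $c$ is odd. The value of $\theta_\Lambda$ at $1/c$ is a nonzero multiple of the Gauss sum
$$\mathfrak g=\sum_{x\in\mathcal O_k/c}e^{2\pi i|x|^2/c}.$$
In $\mathfrak g\bar{\mathfrak g}$, write the two summation variables as $a+b$ and $a-b$. This gives
$$|\mathfrak g|^2=\sum_b\sum_a e^{4\pi i\operatorname{tr}(a\bar b)/c}.$$
Each inner sum is $0$ or $c^2$, and it is $c^2$ for $b=0$. So $\mathfrak g\ne0$. ∎

## 5. Proof of the theorem

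Let $\alpha$ be a $\mathbb C$-linear functional on $\widehat{\mathrm{CH}}^1_{\mathbb C}(\mathcal S)$, and put $F=\alpha(\widehat\Theta_B)\in\mathbb C[[q]]$. By Lemma 1, every functional on $\widehat{\mathrm{CH}}^1_{\mathbb C}(\mathcal S^*)$ comes from such an $\alpha$. Since $M_2$ is finite-dimensional, part 1 follows once we show that $F\in M_2$.

**Step 1. For each $\Lambda$ there is a constant $a_\Lambda$ with $\theta_\Lambda F+a_\Lambda\in M_{d+2}$.**

Let $C$ be the class given by (I) for $\mathcal S^\diamond$, and put $a_\Lambda=\alpha(\varphi^*C-\widehat\Omega^{-1})$. Take $g\in T_{-d}$ and put $h=\theta_\Lambda g\in T_0$. Then
$$c_h(-j)=\sum_{m\ge j}c_g(-m)\,r(m-j).$$
Applying (3) to both $g$ and $h$ gives
$$\sum_{m>0}c_g(-m)\,\theta_\Lambda f_m^\diamond=h=\sum_{j\ge0}c_h(-j)f_j .$$
Proposition 4 and the linearity of $\Phi$ now give
$$\begin{aligned}\sum_{m>0}c_g(-m)\,\varphi^*\widehat{\mathcal Z}^\diamond(m)&=\big(c_h(0)-c_g(0)\big)\widehat\Omega^{-1}+\sum_{j\ge0}c_h(-j)\big(\mathcal Z(j),\Phi(f_j)\big)\\&=[h\,\widehat\Theta_B]_0-c_g(0)\,\widehat\Omega^{-1}.\end{aligned}$$

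Add $c_g(0)\varphi^*C$ to both sides and apply $\alpha$. The left side becomes $0$, by (I) for the functional $\alpha\circ\varphi^*$ together with (III). The right side becomes $[g\,(\theta_\Lambda F+a_\Lambda)]_0$. As $g$ was arbitrary, (III) proves the claim.

**Step 2. The constant $a_\Lambda$ is zero.**

Apply Step 1 to $\Lambda$ and to $\Lambda\oplus\Lambda$, whose theta series is $\theta_\Lambda^2$. We find
$$a_\Lambda\theta_\Lambda-a_{\Lambda\oplus\Lambda}=\theta_\Lambda\,(\theta_\Lambda F+a_\Lambda)-(\theta_\Lambda^2F+a_{\Lambda\oplus\Lambda})\in M_{2d+2}.$$
Nonzero modular forms of the distinct weights $0$, $d$ and $2d+2$ are linearly independent. Hence $a_\Lambda=0$.

**Step 3. $F\in M_2$.**

By Steps 1 and 2, $\theta_\Lambda F\in M_{d+2}$ for every $\Lambda$. The quotient $(\theta_\Lambda F)/\theta_\Lambda$ is a meromorphic modular form of weight $2$ and trivial character. Its $q$-expansion is $F$, so it does not depend on $\Lambda$. By Lemma 5 it has no pole in the upper half-plane or at a cusp. This proves part 1.

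**Step 4. Kudla's series.**

For an invariant linear form $\ell$ and $f$ of weight $0$, the definition of $\tilde f$ gives $\ell(\tilde f)=\ell(\phi_0)\operatorname{Tr}f$. So in the second normalization, $\tilde f_m=q^{-m}\phi_0+O(1)$ has the properties that characterize $F_m$ in (II). Thus $\widehat\Theta_{ES}$ is $\widehat\Theta_B$ in that normalization, and it is modular by part 1. Part 2 now follows from (II). ∎

## 6. Two remarks

Neither remark is used in the proof.

**Remark 6 (conventions for the constant term).** The constant term in [BHKRY] is written using the exceptional divisor $\mathrm{Exc}$ and the bundle $\omega^{-1}=\operatorname{Hom}(\operatorname{Fil}A_0,\operatorname{Lie}A/\mathcal F)$. Over $\mathbb C$, the projection $\mathcal L_A\to\operatorname{Lie}A/\mathcal F$ identifies $\widehat\Omega$ with $\widehat\omega$. Integrally,
$$\widehat\Omega^{-1}=\widehat\omega^{-1}+(\mathrm{Exc},-\log D).\tag{5}$$

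To see this, view $\bar\epsilon:\operatorname{Lie}A/\mathcal F\to\mathcal L_A$ as a section of $\omega\otimes\Omega^{-1}$. Its composite with the projection is $\pm\sqrt{-D}$. So its squared norm is $D$, and its divisor is at most $\operatorname{div}\sqrt{-D}$, which is reduced. The section vanishes exactly where $\mathcal O_k$ acts on $\operatorname{Lie}A$ by scalars, that is, on $\mathrm{Exc}$. This proves (5), a metrized form of [HSY, Theorem 3.2].

Our metric (1) is the one used for $s_x$ in [HSY, §6.3], except that they absorb the term $(0,-\log v)$ into it. In [HSY, §§7.4–7.5] the holomorphic constant terms are printed with both $\widehat\Omega^{-1}$ and $(0,-\log D)$. This must be read as the class (5), counted once. At most one constant term can make the series modular, because a nonzero constant is not a form of weight $2$.

**Remark 7 (the pullback formula for Kudla's series).** For $m>0$, replace $\Phi^\diamond(f_m^\diamond)$ by $G_K^\diamond(m,v)$ in (4). By (2), the limit becomes
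$$\sum_{j\le m}r(m-j)G_K(j,v)-r(m)\log v .$$
For $m\le0$, the smooth function $G_K^\diamond(m,v)$ restricts to $\sum_{j\le m}r(m-j)G_K(j,v)$. Hence $\varphi^*\widehat\Theta_K^\diamond=\theta_\Lambda\widehat\Theta_K$ on $\mathcal S$.

For our lattices $\Lambda$ this is the formula of [HSY, Theorem 1.3], since by Lemma 1 it can be checked on $\mathcal S$. The extension of $\varphi$ to the boundary is needed only to state that formula on $\mathcal S^*$.
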